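\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}\newcommand{\bc}{\mathbf c}
\newcommand{\bl}{\mathbf l}\newcommand{\DS}{\mathsf{DS}}
\newcommand{\gR}{\mathrel{\mathscr R}}

\begin{document}

\title{Embedding finite monoids into finitely based ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite semigroup is \emph{strongly non-finitely based} if it lies in no variety generated by a finitely based finite semigroup.
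We find a criterion for this property, checkable in polynomial time, that is valid for all finite $\mathscr J$-trivial monoids, all finite monoids whose idempotents form a subsemigroup, and all finite monoids violating $x^\omega sxtx^\omega\approx x^\omega sx^{\omega+1}tx^\omega$.
The known sufficient condition turns out not to be necessary, even for $\mathscr J$-trivial monoids.

We also answer a question of Gusev, Sapir and Volkov: a finite semigroup that is not inherently non-finitely based may lie in no variety generated by a finitely based finite groupoid.
\end{abstract}

\keywords{Monoid, variety, finite basis problem, strongly non-finitely based monoid, critical pair.}
\subjclass[2020]{20M07, 08B05}
\maketitle

\section{Introduction}

An algebra or a variety is \emph{finitely based} (FB) if finitely many of its identities imply all the others, and \emph{non-finitely based} (NFB) if not.
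Finite NFB semigroups have been known since the work of Perkins~\cite{Per}; Volkov~\cite{Vol} surveys the subject.
Some of them pass the property on to everything above them.
A finite semigroup is \emph{inherently non-finitely based} if it lies in no FB locally finite variety, and \emph{strongly non-finitely based} (SNFB) if it lies in no variety generated by an FB finite semigroup.
A finite monoid fails to be SNFB exactly when it embeds into an FB finite monoid (Lemma~\ref{L:monoid}).

M.~Sapir~\cite{Sap1,Sap2} gave an effective description of the inherently non-finitely based finite semigroups, and Volkov~\cite{Vol} asked whether there are any other SNFB ones.
After a partial result of O.~Sapir and Volkov~\cite{SV}, this was settled by Gusev, Sapir and Volkov~\cite{GSV}.
They proved that a finite monoid is SNFB whenever all sparse words are isoterms for it.
This applies to the $42$-element $\mathscr J$-trivial monoid $IC_4$ of partial order preserving extensive injections of the $4$-element chain, which is not inherently non-finitely based.
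Hu, Luo and Volkov~\cite{HLV} applied the same test to triangular matrices.
We know of no published converse, so the counterpart of M.~Sapir's description is missing even in the class where the new examples were first found.

\begin{question}\label{Q:describe}
Which finite monoids, and in particular which finite $\mathscr J$-trivial monoids, are SNFB?
\end{question}

Our main result (Theorem~\ref{T:main}) answers this for every finite monoid that violates
\[
\beta:\quad x^\omega sxtx^\omega\approx x^\omega sx^{\omega+1}tx^\omega,
\]
whatever its subgroups and Green's relations.
It also covers all finite $\mathscr J$-trivial monoids, all finite block groups with abelian subgroups, and all finite monoids whose idempotents form a subsemigroup.
The answer involves a second obstruction, unrelated to sparse isoterms (Example~\ref{E:three}).
For the remaining monoids, all of which satisfy $\beta$, we obtain only a necessary condition for embeddability, so Question~\ref{Q:describe} is not settled in full generality.

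The method is adapted from the work of Gusev, Li and Zhang~\cite{GLZ} on limit varieties satisfying $xsxt\approx xsxtx$.
They retain two occurrences of each letter and derive identities by removing critical pairs one at a time, a technique going back to~\cite{JS,OSap}.
Whether a pair is removable depends on its depth, a notion from~\cite{GV} that measures a chain of letters blocking one another.
Here we retain a bounded amount of information about each pair of letters and examine the resulting blocking chains.
When they are short or harmless, we construct an FB finite monoid above the given one.
Otherwise a long chain is broken by every evaluation in a finite monoid, but by no identity in few letters.

We also treat a question left open in~\cite{GSV}.

\begin{question}[Gusev, Sapir and Volkov~\cite{GSV}]\label{Q:groupoid}
Is there a finite semigroup that is not inherently non-finitely based but lies in no variety generated by an FB finite groupoid?
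\end{question}

A separate counting argument shows that $IC_4$ is such a semigroup (Theorem~\ref{T:groupoid}).

Section~\ref{S:prelim} fixes notation.
The FB varieties are built in Sections~\ref{S:critical} and~\ref{S:orthodox}, and the obstructions in Section~\ref{S:NFB}.
Section~\ref{S:main} combines them into the classification, and Section~\ref{S:groupoid} deals with groupoids.

\section{Preliminaries}\label{S:prelim}

We refer to \cite{BS} for universal algebra and to \cite{Alm} for finite semigroups.
Varieties are varieties of monoids unless we say otherwise.

\subsection{Words and identities}

The set of letters of a word $\bw$ is $\con(\bw)$, and $\bw(X)$ is obtained from $\bw$ by deleting the letters outside $X$.
A letter is \emph{simple} in $\bw$ if it occurs once, and \emph{multiple} if it occurs more often.
The simple letters cut $\bw$ into possibly empty \emph{blocks}.
A word is \emph{sparse} if no letter occurs twice in one block.
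A \emph{run} is a maximal factor that is a power of a letter.
A word $\bw$ is an \emph{isoterm} for a monoid that satisfies no non-trivial identity $\bw\approx\bw'$.

We write $\widehat\bp$ for the word obtained from $\bp$ by inserting distinct new letters before, between and after its letters; each hat uses its own new letters.
Any word containing $\bp$ as a subsequence is a substitution instance of $\widehat\bp$.

The next statement is the usual description of deduction, with erased letters deleted and two letters added for a prefix and a suffix.

\begin{lemma}\label{L:deduction}
For an FB monoid $N$ there is a number $r$ with the following property.
The two sides of any identity of $N$ are connected by steps $\phi(\bu)\to\phi(\bv)$, where $\bu\approx\bv$ is an identity of $N$ in at most $r$ letters and $\phi$ maps letters to non-empty words.\qed
\end{lemma}

\subsection{Some known facts}

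A monoid is FB as a monoid if and only if it is FB as a semigroup~\cite{Vol}.

\begin{lemma}\label{L:monoid}
A finite monoid $M$ is not SNFB if and only if it lies in an FB variety generated by a finite monoid, and if and only if it is a submonoid of an FB finite monoid.
\end{lemma}

\begin{proof}
Let $M$ satisfy a finite basis $\Sigma$ of a finite semigroup $S$, and let $N$ be the direct product of the monoids $eSe$ with $e=e^2\in S$.
The monoid variety defined by $\Sigma$ is locally finite and contains $N$.
Each of its finite members is an image of a subsemigroup $T$ of a finite power of $S$.
It is then an image of $eTe\in\var N$, where $e\in T$ is an idempotent mapped to $1$.
So $\Sigma$ defines $\var N$, and $M$ embeds into the FB monoid $M\times N$.
The other implications are clear.
\end{proof}

For a finite monoid $M$, let $\omega\ge2$ be an integer such that all $\omega$th powers in $M$ are idempotent.
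Let $\DS$ be the pseudovariety of finite monoids whose regular $\mathscr J$-classes are subsemigroups.
We use the following standard facts; see \cite[Section~8.1]{Alm}.
If $M\notin\DS$, then $\var M$ contains the Brandt monoid $B_2^1$, so $M$ is inherently non-finitely based by \cite[Corollary~6.1]{Sap1}.
If $M\in\DS$, then every regular element lies in a subgroup.
Moreover, for each idempotent $e$ the elements $a$ with $e\in MaM$ form a submonoid, and for such $a$ the element $eae$ lies in the maximal subgroup at $e$.

\begin{lemma}\label{L:context}
Let $M\in\DS$, and evaluate the letters in $M$ arbitrarily.
\begin{itemize}
\item[(i)] If $\con(\bq)\subseteq\con(\bc)$, then $\bc^\omega\in M\bq M$.
\item[(ii)] If $\bp$ is a product of $|M|$ words, each containing all letters of $\bc$, then $\bp\in M\bc^\omega M$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the facts above.
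In (ii), two of the $|M|+1$ partial products have equal values.
Hence $\bp\in M\bw^\omega M$ for a word $\bw$ containing all letters of $\bc$, and (i) applies.
\end{proof}

Write $[\bp\mid\bq]$ for the identity $\bp\,sxyt\,\bq\approx\bp\,syxt\,\bq$.
Besides $\beta$, we need five identities:
\begin{align*}
\alpha&=[(xy)^\omega\mid(xy)^\omega],\\
\alpha_1&=[x^\omega s_1y^\omega\mid(xy)^\omega],&
\alpha_3&=[x^\omega s_1y^\omega s_2x^\omega\mid x^\omega t_1y^\omega t_2x^\omega],\\
\alpha_2&=[(xy)^\omega\mid x^\omega t_1y^\omega],&
\alpha_4&=[x^\omega s_1y^\omega s_2x^\omega\mid y^\omega t_1x^\omega t_2y^\omega].
\end{align*}
Their validity in $M$ does not depend on the choice of $\omega$ and is inherited by the finite members of $\var M$.
The identities $\alpha_1$ and $\alpha_2$ are dual.
Within $\DS$, each $\alpha_i$ implies $\alpha$ by Lemma~\ref{L:context}(i).

\section{Critical pairs}\label{S:critical}

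In this section $M\in\DS$ satisfies one of the systems $\{\alpha,\beta\}$, $\{\alpha_2\}$, $\{\alpha_3,\alpha_4\}$.
Put $k=2|M|$ and $h=4k$.

\subsection{Two kinds of moves}

A word in two letters $x,y$ has
\begin{itemize}
\item type A if it contains $(xy)^k$ or $(yx)^k$ as a subsequence;
\item type B if it contains each of the two letters at least $k$ times;
\item type C if it contains both $x^ky^k$ and $y^kx^k$ as subsequences.
\end{itemize}
We define \emph{left-rich} words, \emph{right-rich} words and a number $n$ as follows.
\[
\begin{array}{c|ccc}
\text{system}&\text{left-rich}&\text{right-rich}&n\\\hline
\{\alpha,\beta\}&\text{A}&\text{A}&1\\
\{\alpha_2\}&\text{A}&\text{B}&2h+1\\
\{\alpha_3,\alpha_4\}&\text{C}&\text{C}&2h+1
\end{array}
\]
A word is rich if and only if it has a rich subsequence of length at most $h$.
So richness is unaffected by changing the length of a run that stays at least $h$; for type A, at least $1$ suffices.

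Let $\sim$ be the equivalence on words generated by the following \emph{moves}:
\begin{itemize}
\item a \emph{swap} $\bp xy\bq\leftrightarrow\bp yx\bq$, where $x\ne y$, $\bp(x,y)$ is left-rich and $\bq(x,y)$ is right-rich;
\item a \emph{pump} $\bp x^n\bq\leftrightarrow\bp x^{n+\omega}\bq$, where $x$ occurs at least $h$ times in each of $\bp$, $\bq$.
\end{itemize}

\begin{lemma}\label{L:W}
The relation $\sim$ is the equational theory of an FB variety $\mathbf W$ containing $M$.
\end{lemma}

\begin{proof}
Clearly $\sim$ is a congruence.
Let $\phi$ be a substitution.
The image of a swap is performed by swapping each letter of $\phi(x)$ with each different letter of $\phi(y)$.
In the image of a pump, the $h$ copies of $\phi(x)$ on either side contain every word of length $h$ over $\con(\phi(x))$ as a subsequence.
So we may sort $\phi(x)^n$ by swaps, pump each letter as often as it occurs in $\phi(x)$, and rearrange the result into $\phi(x)^{n+\omega}$.
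Thus $\sim$ is fully invariant.
Each move is an instance of a move with contexts $\widehat\bp,\widehat\bq$, where $|\bp|,|\bq|\le h$, so $\mathbf W$ is FB.

Put $K=|M|$.
A word of type B contains $x^Ky^K$ or $y^Kx^K$, according as the $K$th $x$ precedes or follows the $K$th $y$.
By the same case distinction, a word of type C contains $x^Ky^Kx^K$ or $y^Kx^Ky^K$.
By Lemma~\ref{L:context}(ii), every swap therefore holds in $M$ as a consequence of $\alpha$, $\alpha_2$, $\alpha_3$ or $\alpha_4$, possibly with $x$ and $y$ interchanged.
Pumps hold by $\beta$ and the same lemma if $n=1$, and by $x^n\approx x^{n+\omega}$ otherwise.
\end{proof}

It remains to prove that $\mathbf W$ is generated by a finite monoid.

\subsection{Linked occurrences}

For distinct $x,y\in\con(\bw)$, the \emph{head} of $\{x,y\}$ is the shortest left-rich prefix of $\bw(x,y)$, or all of $\bw(x,y)$ if there is none.
The \emph{tail} is defined dually.
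Each has at most $2h$ runs.
An occurrence lies in the head exactly when the part of $\bw(x,y)$ before it is not left-rich.

Two occurrences are \emph{linked} if they are occurrences of the same letter, or if one of them lies in the head or the tail of their pair of letters.
For occurrences $g$ before $g'$ of distinct letters, this means that $g$ is in the head (a \emph{left link}) or $g'$ is in the tail (a \emph{right link}).
Write $g\to g'$ if $g$ precedes $g'$ and is linked to it, and let $\prec$ be the transitive closure of $\to$.
We identify the $i$th occurrences of a letter in different words.

The following is the critical pair argument, in a form familiar from trace theory~\cite{DR}.

\begin{lemma}\label{L:critical}
Swaps preserve heads, tails and links.
Every rearrangement of $\bu$ that respects $\prec$ is obtained from $\bu$ by swaps.
\end{lemma}

\begin{proof}
A swap transposes two adjacent unlinked occurrences, which lie after their head and before their tail.
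This gives the first claim.
If a rearrangement $\bv\ne\bu$ respects $\prec$, there is a \emph{critical pair}: two occurrences adjacent in $\bu$ and oppositely ordered in $\bv$.
They are not linked, and swapping them lowers the number of inversions.
\end{proof}

\begin{lemma}\label{L:short}
In the case $\{\alpha_3,\alpha_4\}$, any $g\prec g'$ are connected by a chain of at most six links.
\end{lemma}

\begin{proof}
Take a shortest chain $g=g_0\to\dots\to g_m=g'$, and assume $m\ge2$.
Its non-consecutive members are unlinked.
A link between two occurrences of one letter could be merged with a neighbouring link, so every link is left or right.

Suppose that $g_i\to g_{i+1}$ and $g_j\to g_{j+1}$ are left links with $j\ge i+3$.
Let $a,b,c,d$ be the letters of these four occurrences; they are distinct.
Let $g^*$ be the first occurrence of $b$ after $g_i$.
Then $g_i\to g^*$, so by minimality $g^*$ is linked to neither $g_j$ nor $g_{j+1}$.
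Hence the pairs $\{a,c\}$, $\{a,d\}$ have type C before $g_i$, and $\{b,c\}$, $\{b,d\}$ have type C before $g^*$.

Let $s(z)$ be the position of the $k$th occurrence of a letter $z$.
Let $f(z)$ be the position of its $k$th last occurrence before $g_i$ if $z\in\{a,b\}$, and before $g_j$ if $z\in\{c,d\}$.
Since no $b$ lies between $g_i$ and $g^*$, we get $s(z)<f(z')$ and $s(z')<f(z)$ for all $z\in\{a,b\}$ and $z'\in\{c,d\}$.
But $\{a,b\}$ does not have type C before $g_i$, nor $\{c,d\}$ before $g_j$.
So $f(b')<s(a')$ and $f(d')<s(c')$ for suitable orderings $\{a',b'\}=\{a,b\}$ and $\{c',d'\}=\{c,d\}$.
This gives the contradiction
\[
s(a')<f(d')<s(c')<f(b')<s(a').
\]
Thus there are at most three left links and, dually, at most three right links.
\end{proof}

\subsection{Cuts and clusters}

Let $x$ occur $o>0$ times in $\bw$.
The \emph{cuts} of $x$ are the following integers:
\begin{itemize}
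\item the numbers $i$ and $o-i$ for $0\le i\le\min(h,o)$;
\item for each $y\ne x$ and each run of $y$ in the head or tail of $\{x,y\}$, the number of occurrences of $x$ in $\bw$ before that run.
\end{itemize}
A cut is \emph{named} by the rule that produces it, runs being numbered from the left in heads and from the right in tails.
Different names may have equal values.
Deleting letters not mentioned in a name does not change its value.

For cuts $c\le c'$ of $x$, the \emph{interval} $(c,c']$ consists of the occurrences of $x$ numbered $c+1,\dots,c'$.
It is a \emph{cluster} if $c<c'$ and no cut lies strictly between $c$ and $c'$.
A cluster of size greater than $1$ has at least $h$ occurrences of $x$ on each side.

A \emph{site} is a set of $n$ consecutive occurrences of $x$, with at least $h$ more on each side, whose first member $g_1$ and last member $g_n$ admit no occurrence $g$ of another letter with $g_1\prec g\prec g_n$.
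A site is convex for $\prec$, so by Lemma~\ref{L:critical} swaps turn it into a factor $x^n$ that can be pumped.
No cut splits a site, since an occurrence of $y$ in the head or tail of $\{x,y\}$ is linked to every $x$.
An interval is \emph{elastic} if it contains a site.

\begin{lemma}\label{L:invariant}
Moves preserve the following data:
\begin{itemize}
\item the set of names, and which two-letter projections are left-rich or right-rich;
\item the order, including equalities, of the named cuts of each letter;
\item for each interval, its size modulo $\omega$, whether it is elastic, and its size if it is not.
\end{itemize}
A swap changes no cut, and a pump changes the size of exactly one cluster, by $\omega$.
\end{lemma}

\begin{proof}
For swaps, use Lemma~\ref{L:critical}.
Consider a pump $\bp x^n\bq\to\bp x^{n+\omega}\bq$.
It preserves richness, and each head or tail either stays the same word or has one run lengthened.
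So the names are preserved, the cuts of $x$ after the pumped factor increase by $\omega$, and all other cuts stay fixed.
An interval containing the factor is elastic in both words.
Any other interval is disjoint from it and keeps its size.
We must check that it also keeps its sites, which is clear if $n=1$.

If $n=2h+1$, regard the pump as replacing the central $x$ by $\omega+1$ copies.
The prefix before an occurrence and the prefix before its counterpart differ at most in one run of length at least $h$, and the same holds for suffixes.
Hence collapsing the copies preserves and reflects links, and therefore $\prec$, between occurrences that remain distinct.
The claim follows.
\end{proof}

\begin{lemma}\label{L:local}
A cluster $(c,c']$ that is not elastic has fewer than $n+h$ elements.
It remains non-elastic in $\bw(X)$ for some set $X$ of at most $d=3+11h$ letters that includes the letters in given names of $c$ and $c'$.
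\end{lemma}

\begin{proof}
This is clear if $n=1$, so let $n=2h+1$.
Note that an occurrence of $y\ne x$ lying between two members of the cluster is in neither the head nor the tail of $\{x,y\}$, for it would give a cut inside the cluster.

Suppose that $c'-c\ge n+h$.
The last $n$ members do not form a site, so one of them is linked to a later occurrence $g$ of some $y\ne x$ lying inside the cluster.
This member must be in the head of $\{x,y\}$.
By the note, the head then ends with more than $h$ letters $x$.
The head is left-rich, since it omits $g$, and it stays so without its last letter.
This contradicts its minimality.

For the second claim, we may assume $c'-c\ge n$, since otherwise there is no room for a site.
Consider the case $\{\alpha_2\}$.
As there is no site, some occurrence of a letter $y\ne x$ inside the cluster is linked to a later member $g'$.
Then $g'$ is in the tail of $\{x,y\}$.
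At least $h$ letters $x$ follow $g'$, so fewer than $k$ letters $y$ do.
Hence the last $y$ before $g'$ is in the tail, contrary to the note.
So this case does not arise.

In the case $\{\alpha_3,\alpha_4\}$, the cluster has at most $h$ sets of $n$ consecutive members.
By Lemma~\ref{L:short}, each is prevented from being a site by a chain with at most $11$ intermediate occurrences.
Put their letters into $X$.
Links between retained occurrences are the same in $\bw$ and $\bw(X)$.
\end{proof}

\begin{proposition}\label{P:swap}
A monoid in $\DS$ that satisfies one of the systems $\{\alpha,\beta\}$, $\{\alpha_1\}$, $\{\alpha_2\}$, $\{\alpha_3,\alpha_4\}$ is not SNFB.
\end{proposition}

\begin{proof}
By duality and Lemmas~\ref{L:monoid} and~\ref{L:W}, it suffices to show that $\mathbf W$ is finitely generated.

We first claim that $\bu\sim\bv$ whenever the data of Lemma~\ref{L:invariant} agree, the third item being required only for clusters.
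If two corresponding clusters differ in size, both are elastic and the sizes are congruent modulo $\omega$, so we pump the smaller one.
We may thus assume that all named cuts have equal values in $\bu$ and $\bv$.
In particular, $\bv$ is a rearrangement of $\bu$.
The names determine the sequence of runs in each head, and the cuts determine the lengths of all these runs except the last.
The last length is determined by minimality if the head is left-rich, and by the total number of occurrences if not.
So $\bu$ and $\bv$ have the same heads and, dually, the same tails.
Hence linked occurrences of $\bu$ appear in the same order in $\bv$, and Lemma~\ref{L:critical} proves the claim.

Over a finite alphabet there are finitely many names, and non-elastic clusters have bounded size.
By the claim, $\mathbf W$ is locally finite.

Now suppose that $\bu(X)\sim\bv(X)$ whenever $|X|\le d$.
Two names of cuts of one letter involve at most three letters.
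So by Lemma~\ref{L:invariant}, the names, richness, order of cuts and residues agree in $\bu$ and $\bv$.
Let a cluster be non-elastic in $\bu$, and choose $X$ as in Lemma~\ref{L:local}.
The corresponding interval of $\bv(X)$ is non-elastic and has the same size.
It is non-elastic in $\bv$ too, since a site of $\bv$ remains a site of $\bv(X)$.
By symmetry and the claim, $\bu\sim\bv$.
Thus $\mathbf W$ is generated by its finite free monoid of rank $d$.
\end{proof}

\section{Monoids whose idempotents form a subsemigroup}\label{S:orthodox}

In this section $M\in\DS$ satisfies $\beta$ and its idempotents form a subsemigroup.
If $a$ and $b$ lie in subgroups, then $ab$ is $\mathscr J$-related to the idempotent $a^\omega b^\omega$.
So the group elements of $M$ form an orthodox completely regular submonoid.
Let $T$ be its direct product with the two-element left zero and right zero semigroups, each with an identity adjoined.
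The two sides of an identity of $T$ have the same letters, in the same order of first occurrences and in the same order of last occurrences.

Put $k=|M|$.
An occurrence is \emph{marked} if it is among the first $k$ or the last $k$ occurrences of its letter.
Here a \emph{move} replaces a factor $\bu$ without marked occurrences by a word $\bv$ such that $T$ satisfies $\bu\approx\bv$.

\begin{lemma}\label{L:U}
The moves generate the equational theory of a finitely generated variety $\mathbf U$ containing $M$.
\end{lemma}

\begin{proof}
An unmarked factor stays unmarked under multiplication and substitution, so the moves generate a fully invariant congruence.
By $\beta$ and Lemma~\ref{L:context}(ii), replacing each letter $x$ of an unmarked factor by the group element $x^{\omega+1}$ does not change the value of the word in $M$.
Hence $M\in\mathbf U$.

Two words are equivalent exactly when they have the same sequence of marked occurrences and their corresponding gaps are equal in $T$.
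So $\mathbf U$ is locally finite.
Different sequences are detected by a two-letter projection.
Suppose instead that an evaluation in $T$ distinguishes the gaps between marked occurrences of $a$ and $b$.
Keep $a$ and $b$, and identify any other letters that have equal values.
The two occurrences remain marked, and the gaps remain unmarked and distinguished.
So the free monoid of rank $|T|+2$ generates $\mathbf U$.
\end{proof}

Define a congruence on $T$ by relating $a$ and $b$ when $ac\gR bc$ for all $c\in T$.
Let $T_0$ be the quotient, and define $T_1$ dually.
By a theorem of Rasin~\cite{Ras}, every finite orthodox completely regular semigroup is FB.
This applies to $T$, $T_0$ and $T_1$.
Choose a finite set $\Gamma$ of identities of $T$, closed under deleting and identifying letters, that contains
\begin{itemize}
\item a basis of $T$ and the identity $xyz\approx(xyz)^{\omega+1}$;
\item the identity $(\bl sz)^\omega\bl'sz\approx\bl'sz$, with $s,z$ new, for every $\bl\approx\bl'$ in a fixed symmetric finite basis of $T_0$;
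\item the dual identities for $T_1$.
\end{itemize}
Let $\equiv$ be the congruence on words generated by the pairs $(\bp\phi(\bl)\bq,\bp\phi(\bl')\bq)$ with $\bl\approx\bl'\in\Gamma$, subject to one restriction.
Each of $\bp$ and $\bq$ must contain $k$ copies of $\phi(z)$ for every $z\in\con(\bl)$ with $|\phi(z)|>1$, all these copies being disjoint.

The induction in the next proof follows the classical treatment of free bands and completely regular semigroups~\cite{GR,Pol}.

\begin{lemma}\label{L:equiv}
If $T$ satisfies $\bu\approx\bv$, then $\bu\equiv\bv$.
\end{lemma}

\begin{proof}
Let $F$ be the monoid of words modulo $\equiv$.
We first show by induction on length that $\bw\equiv\bw^{\omega+1}$.
This is clear for letters.
Let $\bw=a\bc b$, where $a$ and $b$ are letters, and put $\bp=(a\bc)^{k\omega}$ and $\bq=(\bc b)^{k\omega}$.
By the induction hypothesis and the definition of $\equiv$,
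\[
\bw\equiv\bp\,a\bc b\,\bq\equiv\bp(a\bc b)^{\omega+1}\bq\equiv\bw^{\omega+1}.
\]
So $F$ is completely regular.
Consequently, if $\con(\bw)\subseteq\con(\bp)$, then $\bp\in F\bw F$ and $\bp\bw\gR\bp$.
The restriction above can therefore be relaxed:
\begin{itemize}
\item[$(*)$] $\bp\phi(\bl)\bq\equiv\bp\phi(\bl')\bq$ whenever $\bl\approx\bl'\in\Gamma$ and each $\phi(z)$ of length greater than $1$ uses only letters of $\con(\bp)\cap\con(\bq)$.
\end{itemize}

Next we claim that if $T_0$ satisfies $\bu\approx\bv$, then $\bu z\gR\bv z$ in $F$ whenever $z$ is a letter or the empty word.
We use induction on $|\con(\bu)|$.
The words $\bu$ and $\bv$ are $\mathscr R$-related under every evaluation in $T$, so they have the same order of first occurrences.
If they are non-empty, write $\bu=\bu_0y\bu_1$ and $\bv=\bv_0y\bv_1$ at the last of these first occurrences.
Then $\bu_0y\gR\bv_0y$ under every evaluation in $T$, and $y\notin\con(\bu_0\bv_0)$.
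Hence $T_0$ satisfies $\bu_0\approx\bv_0$.
By induction, $\bu\gR\bu_0y\gR\bv_0y\gR\bv$ in $F$.
So $\bp=\bu^\omega$ is a left identity for both $\bu$ and $\bv$, and it suffices to prove $\bp\bu z\gR\bp\bv z$.

Keeping $\bp$ fixed, we may treat a single step of a deduction from the basis of $T_0$, say $\bu=\mathbf a\phi(\bl)\mathbf b$ and $\bv=\mathbf a\phi(\bl')\mathbf b$.
With $\bq=\bp z$, statement $(*)$ gives
\[
\bp\bv z\gR\bp\bv z\bq\equiv\bp\mathbf a(\phi(\bl)\mathbf bz)^\omega\phi(\bl')\mathbf bz\bq\in\bp\bu zF.
\]
The claim follows by symmetry.

Finally, let $T$ satisfy $\bu\approx\bv$.
By the claim and its dual, $\bu$ and $\bv$ lie in one subgroup of $F$, with identity $\bu^\omega$.
Applying $(*)$ along a deduction from the basis of $T$, we get $\bu\equiv\bu^\omega\bu\bu^\omega\equiv\bu^\omega\bv\bu^\omega\equiv\bv$.
\end{proof}

\begin{proposition}\label{P:orthodox}
If $M\in\DS$ satisfies $\beta$ and its idempotents form a subsemigroup, then $M$ is not SNFB.
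\end{proposition}

\begin{proof}
Consider the finitely many identities $\widehat\bp\,\bl\,\widehat\bq\approx\widehat\bp\,\bl'\,\widehat\bq$, where $\bl\approx\bl'\in\Gamma$ and each of $\bp,\bq$ consists of exactly $k$ occurrences of every letter of $\bl$.
They hold in $\mathbf U$.
By Lemma~\ref{L:equiv}, any move splits into generating steps of $\equiv$ performed inside an unmarked factor.
In such a step we may assume that $\phi$ erases no letter and sends no two letters to the same letter.
The one-letter images have $k$ copies on each side outside the unmarked factor, and the longer images have $k$ copies on each side inside it.
So the step is an instance of one of our identities.
Hence $\mathbf U$ is FB, and Lemmas~\ref{L:monoid} and~\ref{L:U} apply.
\end{proof}

\section{Non-finitely based monoids}\label{S:NFB}

In this section $N\in\DS$ is non-commutative and violates $\beta$.
Put $K=|N|$.
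Let $\nu$ be the least $i\ge1$ for which $N$ satisfies $x^\omega sx^itx^\omega\approx x^\omega sx^{i+\omega}tx^\omega$.
Then $2\le\nu\le\omega$.

\begin{lemma}\label{L:blocks}
The two sides of an identity of $N$ have the same letters, and the same simple letters in the same order.
If a letter occurs fewer than $\nu$ times in a block of one side, then it occurs equally often in the corresponding block of the other.
\end{lemma}

\begin{proof}
Any non-trivial identity $x\approx x^m$ implies $\beta$, and $N$ is non-commutative.
This gives the first claim.
Suppose that $x$ occurs $i$ and $j>i$ times in corresponding blocks.
After multiplying by new letters at both ends if necessary, retain only $x$ and the simple letters $s,t$ around these blocks.
Multiplying by powers of $x$, we obtain $x^\omega sx^itx^\omega\approx x^{\omega+a}sx^jtx^{\omega+b}$ for some $a,b\ge0$.
Applying this $\omega$ times gives $x^\omega sx^itx^\omega\approx x^\omega sx^{i+\omega}tx^\omega$.
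If $i=0$, substitute $xt$ for $t$.
Hence $\nu\le\max(i,1)$, so $i\ge\nu$.
\end{proof}

\subsection{Monoids violating $\alpha$}

This case is a variant of the argument in~\cite{GSV}, adjusted to allow arbitrary subgroups.
Call a sparse word \emph{thin} if no two letters occur together in two different blocks.

\begin{proposition}\label{P:thin}
If $N$ violates $\alpha$, then $N$ is NFB.
\end{proposition}

\begin{proof}
We first show that every thin word $\bu$ is an isoterm.
If $N$ satisfies $\bu\approx\bv$, then $\bv$ only rearranges the blocks of $\bu$, by Lemma~\ref{L:blocks}.
If it reverses $x$ and $y$ in some block, then thinness yields an identity $\bp sxyt\bq\approx\bp syxt\bq$ with $\bp,\bq\in\{x,y\}^*$.
Put $e=(xy)^\omega$, substitute $es$ for $s$ and $te$ for $t$, and multiply by $e$ on both sides.
Cancelling the group elements $e\bp e$ and $e\bq e$ gives $\alpha$, a contradiction.

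Suppose that $N$ is FB, and take $r$ from Lemma~\ref{L:deduction}.
Let $B=r+1$ and let $p>2B^{K+1}$ be a prime.
With subscripts modulo $p$, put
\[
\bw=\prod_{a=1}^K\ \prod_{i=1}^{p-1}x_{iB^a}.
\]
Each of the $K$ inner products contains all letters of $\bw$.
By Lemma~\ref{L:context}(ii), $\bw$ is always $\mathscr J$-related to $\bw^\omega$, so $N$ satisfies $\bw\approx\bw^{\omega+1}$.

For two positions at distance at most $r$, the later subscript minus the earlier one is $iB^a$ or $iB^a+jB^{a+1}$, with $1\le i,j\le r$.
These numbers are distinct and lie strictly between $0$ and $p/2$.
So the two letters are distinct, and as an unordered pair they determine the two positions.

Now let $\bw=\phi(\bu)$ with $\phi$ non-erasing and $|\con(\bu)|\le r$.
No factor of length $2$ repeats in $\bw$, so multiple letters of $\bu$ are mapped to letters.
Any $r+1$ consecutive letters of $\bw$ are distinct, so the blocks of $\bu$ have length at most $r$.
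It follows that $\bu$ is thin.
Hence no step of Lemma~\ref{L:deduction} changes $\bw$, a contradiction.
\end{proof}

\subsection{Long blocking chains}

\begin{proposition}\label{P:chain}
Suppose that $N$ satisfies $\alpha$ but violates $\alpha_1$, $\alpha_2$ and at least one of $\alpha_3,\alpha_4$.
Then $N$ is NFB.
\end{proposition}

\begin{proof}
For words in two letters $x,y$, write $\bw\approx_{\bp,\bq}\bw'$ if $N$ satisfies $\widehat\bp\bw\widehat\bq\approx\widehat\bp\bw'\widehat\bq$.
A star in place of $\bp$ or $\bq$ stands for $(xy)^K$.
By Lemma~\ref{L:context}, a word containing $(xy)^K$ or $(yx)^K$ as a subsequence takes its values in $N(xy)^\omega N$, which lies in $N\bq N$ for all $\bq\in\{x,y\}^*$.
This gives the first two of the following facts; the third follows by substituting for the new letters.
\begin{itemize}
\item[(F1)] If $N$ satisfies $\widehat\bp\bw t\bq\approx\widehat\bp\bw't\bq$ with $\bq\in\{x,y\}^*$ and $t$ new, then $\bw\approx_{\bp,*}\bw'$, and dually. The star may equally be read as $(yx)^K$.
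\item[(F2)] $xy\approx_{*,*}yx$.
\item[(F3)] The relation $xy\approx_{\bp,\bq}yx$ fails if one of $\bp,\bq$ is a star and the other lies in $x^*y^*$. It also fails if $\bp\in x^*y^*x^*$ and $\bq\in x^*y^*x^*$ (when $\alpha_3$ fails) or $\bq\in y^*x^*y^*$ (when $\alpha_4$ fails).
\end{itemize}
Suppose that $N$ is FB, and take $r$ from Lemma~\ref{L:deduction}.
Choose $\ell\ge r+K+3$, odd if $\alpha_3$ fails and even otherwise.
Take letters $a_0,\dots,a_\ell$, and put $x=a_0$, $y=a_1$, $z=a_\ell$.

\smallskip
\emph{Step 1: the contexts.}
For $1\le j\le\ell+1$, let $\mathbf b_j$ be the product of the $a_i$ with $i<j$ even or $i>j$ odd.
Let $\bc_j$ be the product of the $a_i$ with $i<j$ odd or $i>j$ even.
Put
\[
\mathbf P_0=\mathbf b_1^K\cdots\mathbf b_{\ell+1}^K\,\bc_1^K\cdots\bc_{\ell+1}^K\,y^K.
\]
Call two letters $a,b$ \emph{mixed} in a word that contains $(ab)^K$ or $(ba)^K$ as a subsequence.
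The word $\mathbf P_0$ has two properties.
\begin{itemize}
\item[(P1)] The letters $a_i$ and $a_j$ are mixed whenever $j\ge i+2$.
\item[(P2)] If $\{a,b\}=\{a_i,a_{i+1}\}$ with $i\ge1$, and $a$ has odd index, then the projection onto $\{a,b\}$ lies in $a^*b^*a^*$.
\end{itemize}
Indeed, the letters in (P1) both occur in one of $\mathbf b_{i+1}$, $\bc_{i+1}$, $\mathbf b_{\ell+1}$, $\bc_{\ell+1}$.
For (P2), a letter $a_j$ with $j$ even occurs exactly in the factors from $\mathbf b_{j+1}$ to $\bc_{j-1}$, and $a_{j\pm1}$ occurs in none of these.
Both properties survive reversing the word and appending letters $x,y$.

Also $\mathbf P_0(x,y)=x^my^m$ with $m=(\ell+1)K$.
Append the letters of $(xy)^K$ to $x^my^m$ one at a time.
By (F2) and (F3), there is a first letter after which $xy$ and $yx$ become interchangeable, the right context being a star.
If that letter is $x$, let $\mathbf P$ be $\mathbf P_0$ followed by the previously appended letters.
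If it is $y$, let $\mathbf P$ be the reverse of $\mathbf P_0$ followed by those letters with $x$ and $y$ interchanged.
Then $\mathbf P$ satisfies (P1) and (P2), and $\bp=\mathbf P(x,y)$ satisfies
\begin{equation}\label{E:left}
xy\not\approx_{\bp,*}yx,\qquad xy\approx_{\bp x,*}yx.
\end{equation}
The dual construction, applied to the sequence $x,a_\ell,\dots,a_1$, gives a word $\mathbf Q$ for which $\bq=\mathbf Q(x,z)$ satisfies
\begin{equation}\label{E:right}
xz\not\approx_{*,\bq}zx,\qquad xz\approx_{*,x\bq}zx.
\end{equation}
All pairs are mixed in $\mathbf Q$ except possibly $\{x,z\}$ and $\{a_i,a_{i+1}\}$ with $i\ge1$.
In the analogue of (P2) for $\mathbf Q$, the outer letter is the one with index congruent to $\ell$ modulo $2$.
By (F3) and the parity of $\ell$,
\begin{equation}\label{E:chain}
a_ia_{i+1}\not\approx_{\mathbf P(a_i,a_{i+1}),\,\mathbf Q(a_i,a_{i+1})}a_{i+1}a_i\qquad(1\le i<\ell).
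\end{equation}

Let $n$ be the least positive integer for which one of the following holds:
\[
\text{(a) } n=\nu;\qquad\text{(b) } x^ny\approx_{\bp,*}yx^n;\qquad\text{(c) } zx^n\approx_{*,\bq}x^nz.
\]
Then $2\le n\le\nu$.
Let $\mathcal U$ be the set of words $\widehat{\mathbf P}\bw\widehat{\mathbf Q}$ in which $\bw$ is a shuffle of $a_1\cdots a_\ell$ with $x^n$ that begins and ends with $x$.

\smallskip
\emph{Step 2: an identity of $N$ leaves $\mathcal U$.}
Let $\bw=xa_1\cdots a_\ell x^{n-1}$.
In cases (a), (b), (c), let $\bw'$ be, respectively,
\[
xa_1\cdots a_\ell x^{n-1+\omega},\qquad yxa_2\cdots a_\ell x^{n-1},\qquad xa_1\cdots a_{\ell-1}x^{n-1}z.
\]
We show that $N$ satisfies $\widehat{\mathbf P}\bw\widehat{\mathbf Q}\approx\widehat{\mathbf P}\bw'\widehat{\mathbf Q}$.

Fix an evaluation.
Two of $a_2,\dots,a_\ell$ have equal values, say $a_{i+1}$ and $a_j$ with $j>i+1$.
Put $\bw_1=a_1\cdots a_i$ and $\bw_2=a_{i+1}\cdots a_\ell$.
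Between $\widehat{\mathbf P}$ and $\widehat{\mathbf Q}$, the following transpositions of adjacent letters preserve the value.
\begin{itemize}
\item A letter of $\bw_1$ with a letter of $\bw_2$. This is (F2); for the pair $a_i,a_{i+1}$, use $a_j$ in place of $a_{i+1}$.
\item The letter $x$ with any of $a_2,\dots,a_{\ell-1}$, again by (F2).
\item The letter $x$ with $y$, if another $x$ stands to their left, by \eqref{E:left}.
\item The letter $x$ with $z$, if another $x$ stands to their right, by \eqref{E:right}.
\end{itemize}
So for $c\ge1$ we may pass from $x\bw_1\bw_2x^c$ to $x\bw_2\bw_1x^c$, then to $x\bw_2x^c\bw_1$, and then to $\bw_2x^{c+1}\bw_1$.
In particular, $\bw$ becomes $\bw_2x^n\bw_1$.

In case (a), $\bw'$ becomes $\bw_2x^{n+\omega}\bw_1$, which gives the same value by Lemma~\ref{L:context}(ii) and the choice of $\nu$.
In case (b), write $\bw_1=y\bw_1'$.
The same transpositions turn $\bw'$ into $y\bw_2x^n\bw_1'$ and then into $\bw_2yx^n\bw_1'$, and (b) applies.
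Case (c) is dual.

\smallskip
\emph{Step 3: identities in few letters preserve $\mathcal U$.}
Let $\phi(\bu)\to\phi(\bv)$ be a step as in Lemma~\ref{L:deduction}, with $\phi(\bu)=\widehat{\mathbf P}\bw\widehat{\mathbf Q}\in\mathcal U$.
By Lemma~\ref{L:blocks}, $\phi(\bv)=\widehat{\mathbf P}\bw'\widehat{\mathbf Q}$, where $\bw'$ consists of letters $x$ and one occurrence of each $a_i$ with $i\ge1$.
By \eqref{E:chain}, these $a_i$ appear in their original order.

Suppose that the occurrence of some $a_i$, $i\ge1$, in $\bw$ is covered by a multiple letter of $\bu$.
The image of that letter also occurs in another block, and all other blocks have length at most $1$.
So the image is $a_i$ itself, and this happens for at most $r$ indices.
Hence some $a_i$ with $1<i<\ell$ is covered by a simple letter of $\bu$, which is also simple in $\bv$.
Insert a new letter $t$ into the image of this letter, directly after that occurrence of $a_i$.
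We obtain an identity of $N$ in which, by Lemma~\ref{L:blocks}, $t$ directly follows $a_i$ inside both $\bw$ and $\bw'$.

In $\bw$, the letter $x$ occurs $c$ times before $t$ and $n-c$ times after it, with $1\le c<n$.
Both numbers are less than $\nu$, so they are the same in $\bw'$.
Thus $\bw'$ has exactly $n$ letters $x$.

If $\bw'$ does not begin with $x$, it begins with $y$.
Deleting letters and using (F1), we then get $x^jyx^{c-j}\approx_{\bp,*}yx^c$ for some $j\ge1$.
By \eqref{E:left}, $x^jyx^{c-j}\approx_{\bp,*}x^cy$.
So (b) holds for $c<n$, which is impossible.
Dually, $\bw'$ ends with $x$.
Hence $\phi(\bv)\in\mathcal U$.

Steps 2 and 3 contradict Lemma~\ref{L:deduction}.
\end{proof}

\section{Classification}\label{S:main}

We can now state and prove the main result.

\begin{theorem}\label{T:main}
Let $M$ be a finite monoid that violates $\beta$, or satisfies $\alpha$, or whose idempotents form a subsemigroup.
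The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is not SNFB;
\item[(ii)] $M$ is a submonoid of an FB finite monoid;
\item[(iii)] $M\in\DS$ and $M$ satisfies one of the systems $\{\beta\}$, $\{\alpha_1\}$, $\{\alpha_2\}$, $\{\alpha_3,\alpha_4\}$.
\end{itemize}
The implications \textup{(i)}$\,\Leftrightarrow\,$\textup{(ii)}$\,\Rightarrow\,$\textup{(iii)} hold for every finite monoid.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma~\ref{L:monoid}.
If (iii) fails for $M$, it fails for every finite monoid $N$ containing $M$.
If $N\notin\DS$, then $N$ is inherently non-finitely based.
Otherwise $N$ violates $\beta$ and is non-commutative, so it is NFB by Proposition~\ref{P:thin} or~\ref{P:chain}.
Thus (ii) implies (iii).

Assume (iii).
If $M$ satisfies one of the last three systems, Proposition~\ref{P:swap} gives (i).
If it satisfies $\beta$, then by hypothesis Proposition~\ref{P:swap} or~\ref{P:orthodox} applies.
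\end{proof}

A \emph{block group} is a finite monoid with at most one idempotent in each $\mathscr R$-class and each $\mathscr L$-class.

\begin{corollary}\label{C:J}
A finite $\mathscr J$-trivial monoid is SNFB if and only if it violates $\beta$, $\alpha_1$, $\alpha_2$ and at least one of $\alpha_3,\alpha_4$.
More generally, conditions \textup{(i)--(iii)} are equivalent for every block group with abelian subgroups.
For these monoids, and for those in Theorem~\ref{T:main}, being SNFB is decidable in polynomial time from the multiplication table.
\end{corollary}

\begin{proof}
Finite $\mathscr J$-trivial monoids are block groups in $\DS$.
It suffices to show that a block group in $\DS$ with abelian subgroups satisfies $\alpha$ if it satisfies $\beta$.
Its regular $\mathscr J$-classes are abelian groups.
So $e=(xy)^\omega=(yx)^\omega$ commutes with $x$ and $y$, and $(xy)^{\omega+1}=(ex)(ey)=(ey)(ex)=(yx)^{\omega+1}$.
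Applying $\beta$ to $xy$ and to $yx$ gives $\alpha$.
Finally, condition (iii) involves only Green's relations and identities in at most eight letters.
\end{proof}

\begin{example}\label{E:three}
Let $M_1,M_2,M_3$ be the syntactic monoids of the languages
\[
a^+b^+\,cabd\,\{a,b\}^*,\qquad\{a,b\}^*\,cabd\,a^+b^+,\qquad a^+b^+a^+\,cabd\,a^+b^+a^+.
\]
Each language and its reverse are accepted by deterministic automata whose only cycles are loops, so the $M_i$ are $\mathscr J$-trivial.
The evaluation $(x,y,s,t)\mapsto(a,b,c,d)$, with the other letters erased, shows that $M_i$ violates $\alpha_i$.
The evaluation $(x,s,t)\mapsto(a,bc,bd)$ shows that $M_1$ violates $\beta$.

Suppose that $x,y$ are evaluated as non-commuting words.
The left context of $\alpha_2$, $\alpha_3$ or $\alpha_4$ can then occur in a word of the first language only if it ends after $d$, where order is immaterial.
So $M_1$ satisfies these three identities and, dually, $M_2$ satisfies $\alpha_1,\alpha_3,\alpha_4$.
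The word $(xy)^\omega$ cannot occur in a word of the third language, so $M_3$ satisfies $\alpha_1,\alpha_2$.

By Corollary~\ref{C:J}, the product of any two of the $M_i$ embeds into an FB finite monoid, whereas $M_1\times M_2\times M_3$ is SNFB.
In particular, a direct product of two FB finite monoids can be SNFB.
The triple product satisfies $\alpha$, so by (F2) some sparse word is not an isoterm for it.
Thus the sufficient condition of~\cite{GSV} is not necessary for $\mathscr J$-trivial monoids.
\end{example}

Question~\ref{Q:describe} is left open here only for monoids in $\DS$ that satisfy $\beta$, violate $\alpha$, and have two idempotents whose product is not idempotent.

\section{Finite groupoids}\label{S:groupoid}

The conclusion of the test from~\cite{GSV} survives when associativity is dropped.
We compare the number of isoterms with the classical bound on free algebras in a finitely generated variety.

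\begin{theorem}\label{T:groupoid}
If every sparse word is an isoterm for a finite monoid $M$, then $M$ lies in no variety generated by an FB finite groupoid.
\end{theorem}

\begin{proof}
Suppose that $M$ lies in the variety generated by a groupoid of order $g$ with a basis in at most $r$ letters.
This variety contains the semigroup variety $\mathbf V$ defined by all semigroup identities of $M$ in at most $r$ letters.
Hence the free semigroup of rank $2m$ in $\mathbf V$ has at most $g^{g^{2m}}$ elements, for every $m$.

Choose $R$ such that $m=rR>2(g+1)^{4r}$, and put $L=(g+1)^{2m}$.
Consider the words of length $L$ over $2m$ letters in which any $m+1$ consecutive letters are distinct.
There are at least $m^L$ of them.
A uniformly random one is obtained by choosing each letter uniformly from those not used in the preceding $m$ positions.
Given the earlier letters, any particular letter has probability at most $1/m$.
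So the factors of length $R$ at two given positions coincide with probability at most $m^{-R}$, even if they overlap.
Since
\[
L^2m^{-R}=\bigl((g+1)^{4r}/m\bigr)^R<1/2,
\]
at least $m^L/2$ of these words have no repeated factor of length $R$.

Let $\bw$ be such a word, and let $\phi(\bu)$ be a factor of $\bw$, where $\phi$ is non-erasing and $|\con(\bu)|\le r$.
Each multiple letter of $\bu$ has an image of length less than $R$.
If some block of $\bu$ repeats a letter, take a closest such repetition.
Its two positions are at distance at most $r$, so $\bw$ has equal letters at distance less than $rR=m$.
This is impossible, so $\bu$ is sparse and hence an isoterm for $M$.
Thus no defining identity of $\mathbf V$ changes $\bw$.

These words therefore represent distinct elements of the free semigroup of rank $2m$ in $\mathbf V$.
But $m>2g$ and $L>g^{2m}$ give $m^L/2>g^{g^{2m}}$, a contradiction.
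\end{proof}

By~\cite{GSV}, every sparse word is an isoterm for $IC_4$, and $IC_4$ is not inherently non-finitely based.
This answers Question~\ref{Q:groupoid}.

\begin{corollary}
The monoid $IC_4$ lies in an FB locally finite variety of groupoids, but in no FB finitely generated one.\qed
\end{corollary}

\end{document}
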